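# The Radin–Sadun theorem by ping-pong with one 2-adic disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radin and Sadun determined the group generated by two rotations of finite order about perpendicular axes. We give a short proof of their theorem in all cases. In the stereographic coordinate, the half-turn exchanging the two axes is an inversion in a 2-adic disc. This disc is a multiplicative group whose only roots of unity are $\pm1,\pm i$, so the two rotations play ping-pong with the disc and its complement.

## 1. Introduction

Write $R_x^\theta,R_y^\theta,R_z^\theta$ for the rotations by $\theta$ about the coordinate axes. For integers $p,q\ge3$, let $G(p,q)\subset SO(3)$ be generated by
$$A=R_x^{2\pi/p},\qquad B=R_z^{2\pi/q}.$$

**Theorem** (Radin–Sadun [RS1, Theorem 1]).

(i) *If $p$ and $q$ are odd, then* $G(p,q)\cong\langle\alpha,\beta\mid\alpha^p,\ \beta^q\rangle$.

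(ii) *If $p$ is even and $q$ is odd, then* $G(p,q)\cong\langle\alpha,\beta\mid\alpha^p,\ \beta^q,\ (\alpha^{p/2}\beta)^2\rangle$.

(iii) *If $p$ is even and $q\equiv2\pmod 4$, then* $G(p,q)\cong\langle\alpha,\beta\mid\alpha^p,\ \beta^q,\ (\alpha^{p/2}\beta)^2,\ (\beta^{q/2}\alpha)^2\rangle$.

(iv) *If $4$ divides $p$ and $q$, then $G(p,q)=\langle R_x^{2\pi/m},R_y^{\pi/2}\rangle$, where $m=\operatorname{lcm}(p,q)$.*

*In (i)–(iii) the isomorphism is given by $\alpha\mapsto A$, $\beta\mapsto B$.*

Up to exchanging $p$ and $q$, these cases are exhaustive.

### Known proofs

The proof in [RS1] rests on a lemma saying that certain products of $3\times3$ matrices are not the identity. One clears the denominators of each factor in a cyclotomic ring and follows four entries of the product modulo a maximal ideal. This takes two further lemmas. One counts exact denominators for rotations of 2-power order. The other treats the remaining orders, in two cases according to their odd part modulo 4. Words containing quarter-turns must be rewritten before the main lemma applies.

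The sequel [RS2] shortens the group theory but quotes this "Foundation Lemma". Forest, Gosset, Kliuchnikov and McKinnon [FGKM] refine the denominator method for the groups in (iv).

Individual groups have been treated separately: $G(3,3)$ and $G(3,4)$ by Conway and Radin [CR], and $G(8,4)$, as the Clifford+$T$ group, in [MA, GS]. Serre [S] and Ingalls, Jordan, Keeton, Logan and Zaytman [I1, I2] compare these groups with $S$-arithmetic groups, using Euler characteristics and the 2-adic Bruhat–Tits tree. They quote the general structure theorem. I know of no earlier proof of the whole theorem that avoids the analysis of denominators.

### What is new

The contribution is the proof in Section 2. It uses no matrices, cyclotomic bases or trees. Its arithmetic is a single inequality, valid for all orders at once (Lemma 1). Quarter-turns need no rewriting, and (i)–(iii) are proved together. The only fact taken from number theory is that a number field has a 2-adic valuation. Section 3 obtains the amalgam decompositions and the Foundation Lemma from the same argument.

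Working at a prime above 2 goes back to [RS1], and viewing these groups in a 2-adic $PGL_2$ goes back to [S]. Ping-pong is due to Klein. See [M, Chapter VII] for its form for amalgams, and [T, CS] for its use over local fields. Lemma 1 is a classical fact about roots of unity, and we include its proof. The new observation is formula (2) below, which reduces the theorem to that fact.

## 2. The proof

### The disc

Give the unit sphere the stereographic coordinate $w=(x+iy)/(1-z)\in\mathbb C\cup\{\infty\}$. Then $R_z^\theta$ is $w\mapsto e^{i\theta}w$, and $R_x^\pi$ is $w\mapsto1/w$.

Let $H$ be the half-turn $(x,y,z)\mapsto(z,-y,x)$, so that $R_x^\theta=HR_z^\theta H$. It exchanges $w=1$ and $w=\infty$. At every other point of the sphere,
$$(H(w)-1)(w-1)=\frac{(x+z-1)^2+y^2}{(1-x)(1-z)}=2. \tag{1}$$

Let $K=\mathbb Q(i,e^{2\pi i/(pq)})$. All the rotations used below permute $K\cup\{\infty\}$. Choose a prime ideal $\mathfrak p$ above $2$ in the ring of integers of $K$, and put $v=\operatorname{ord}_{\mathfrak p}/\operatorname{ord}_{\mathfrak p}(2)$, with $v(0)=+\infty$. Thus
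$$v(ab)=v(a)+v(b),\qquad v(a+b)\ge\min(v(a),v(b)),$$
and for a positive integer $n$, $v(n)$ is the exponent of $2$ in $n$. Define
$$U=\{w\in K: v(w-1)\ge\tfrac12\},\qquad U_0=\{w\in K: v(w-1)>\tfrac12\},$$
and let $E$ be the complement of $U$ in $K\cup\{\infty\}$.

Both $U$ and $U_0$ are subgroups of $K^\times$, because their elements have valuation $0$ and $a/b-1=\big((a-1)-(b-1)\big)/b$. By (1), $v(H(w)-1)=1-v(w-1)$. Therefore
$$H\ \text{ exchanges }\ E\ \text{ and }\ U_0. \tag{2}$$

**Lemma 1.** *The roots of unity in $U$ are $\pm1,\pm i$. Those in $U_0$ are $\pm1$.*

*Proof.* Let $\zeta\in U$ have order $n$. All its powers lie in $U$, and $n=\prod_{j=1}^{n-1}(1-\zeta^j)$. Hence $k=v(n)$ satisfies
$$k\ge(n-1)/2.$$
So $n$ is a multiple of $2^k$ and is at most $2k+1$. This forces $k\le2$ and $n\in\{1,2,4\}$. Finally, $v(-1-1)=1$, and $v(\pm i-1)=\frac12$ because $(\pm i-1)^2=\mp2i$. ∎

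### Ping-pong

Call a permutation $g$ of $K\cup\{\infty\}$ *inward* if $g(E)\subset U$, and *outward* if $g(U)\subset E\setminus\{\infty\}$.

Let $C$ be the group of the eight rotations $w\mapsto i^kw^{\pm1}$. It preserves $U$, since $U$ is a group containing $i$, and so it preserves $E$. Thus if $g$ is inward or outward, so is $gc$ for every $c\in C$.

**Lemma 2.** *Let $\zeta=e^{i\theta}\in K$ be a root of unity. If $\zeta^4\ne1$, then $R_z^\theta$ is outward. If $\zeta^2\neq1$, then $R_x^\theta$ is inward.*

*Proof.* If $\zeta^4\ne1$, the coset $R_z^\theta(U)=\zeta U\subset K^\times$ is disjoint from $U$, by Lemma 1. If $\zeta^2\ne1$, the coset $\zeta U_0$ is likewise disjoint from $U_0$. By (2), $R_x^\theta(E)=H(\zeta U_0)$ is then disjoint from $H(U_0)=E$. ∎

**Lemma 3.** *A nonempty product whose factors are alternately inward and outward is not the identity.*

*Proof.* If the number of factors is odd, the product is itself inward or outward, so it moves $\infty\in E$ or $1\in U$. If the number is even, we may assume, after conjugating by one factor, that the leftmost factor is outward and the rightmost is inward. The product then maps $E$ into $E\setminus\{\infty\}$, so it moves $\infty$. ∎

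### Proof of (i)–(iii)

Let $\Gamma$ be the group with the stated presentation. Conjugation by a half-turn inverts every rotation about a perpendicular axis. So $\alpha\mapsto A$, $\beta\mapsto B$ defines a surjection $\rho:\Gamma\to G(p,q)$.

In the three cases, let $N\subset\Gamma$ be respectively
$$\{1\},\qquad\langle\alpha^{p/2}\rangle,\qquad\langle\alpha^{p/2},\beta^{q/2}\rangle.$$
By the relations, each listed generator is an involution that commutes with one of $\alpha,\beta$ and inverts the other. Hence $N$ normalizes $\langle\alpha\rangle$ and $\langle\beta\rangle$, and in (iii) its two generators commute. Their images are $w\mapsto1/w$ and $w\mapsto-w$, so $\rho$ embeds $N$ in $C$.

Let $\gamma\in\ker\rho$. Write
$$\gamma=\gamma_1\cdots\gamma_n\,\nu,\qquad \gamma_j\in\langle\alpha\rangle\cup\langle\beta\rangle,\quad\nu\in N,$$
with $n\ge0$ minimal. The $\gamma_j$ are then alternately powers of $\alpha$ and of $\beta$. None lies in $N$, since such a factor could be moved to the right and absorbed in $\nu$. So no $\rho(\gamma_j)$ is a rotation by a multiple of $\pi$. Also, no power of $B$ is a quarter-turn, because $4\nmid q$.

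If $n>0$, Lemma 2 now shows that $\rho(\gamma_1),\dots,\rho(\gamma_{n-1}),\rho(\gamma_n\nu)$ are alternately inward and outward. Their product is the identity, contradicting Lemma 3. So $n=0$. Then $\gamma\in N$, and hence $\gamma=1$. ∎

### Proof of (iv)

This part is elementary, and we argue as in [RS1]. Let $O\cong S_4$ be the rotation group of the cube $[-1,1]^3$. It is generated by the quarter-turns about any two coordinate axes, so both groups in (iv) contain it. Since $H\in O$ and $HBH=R_x^{2\pi/q}$,
$$G(p,q)=\langle O,R_x^{2\pi/p},R_x^{2\pi/q}\rangle=\langle O,R_x^{2\pi/m}\rangle=\langle R_x^{2\pi/m},R_y^{\pi/2}\rangle.$$
This completes the proof of the theorem. ∎

## 3. Two by-products

This section is not needed for the theorem. It recovers two other results of Radin and Sadun from one more observation:
$$\text{every element of }O\setminus C\text{ is inward.} \tag{3}$$
Indeed, $C$ is the stabilizer of the $z$-axis in $O$, and it permutes the other two axes transitively. Hence $O\setminus C=CHC$. Now $C$ preserves $U$ and $E$, and $H(E)=U_0\subset U$.

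Write $D_n$ for the dihedral group of order $2n$.

**Corollary 1** ([RS1, Corollaries 1 and 2, and (1.7)]). *In cases (i)–(iv), $G(p,q)$ is respectively*
$$\mathbb Z_p*\mathbb Z_q,\qquad \mathbb Z_p*_{\mathbb Z_2}D_q,\qquad D_p*_{D_2}D_q,\qquad S_4*_{D_4}D_m .$$

*Proof.* In (i)–(iii), put $J=\rho(N)$, $P=\langle A\rangle J$ and $Q=\langle B\rangle J$. In (iv), put $J=C$, $P=O$ and $Q=\{w\mapsto\zeta w^{\pm1}:\zeta^m=1\}$. These are the finite groups in the statement, and $P$ and $Q$ generate $G(p,q)$.

By Lemma 2 and (3), the elements of $P\setminus J$ are inward and those of $Q\setminus J$ are outward. Every element of $P*_JQ$ outside $J$ is a nonempty alternating product of such elements. By Lemma 3, the surjection $P*_JQ\to G(p,q)$ is injective. ∎

**Corollary 2** (the Foundation Lemma, [RS1, Lemma 1]). *Let $n\ge1$ and $W,W'\in O$. Let $S_1,\dots,S_n\in\{R_y^{\pm\pi/2}\}$, and let $T_1,\dots,T_n$ be rotations of finite order about the $x$-axis with $T_j^4\ne1$. Then*
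$$WS_1T_1\cdots S_nT_nW'\ne1.$$

*Proof.* In defining $K$, take $p$ divisible by the orders of all the $T_j$. The word is conjugate to $g_1Z_1\cdots g_nZ_n$, where
$$Z_j=HT_jH,\qquad g_1=HW'WS_1H,\qquad g_j=HS_jH=S_j^{-1}\quad(j\ge2).$$
Each $Z_j$ is outward by Lemma 2, and $g_2,\dots,g_n$ are inward by (3). If $g_1\in O\setminus C$, it is inward too. If $g_1\in C$, conjugate it to the right end and absorb it in $Z_n$. In both cases Lemma 3 applies. ∎

Corollary 2 is the only arithmetic input to the canonical forms of [RS1, Theorems 2 and 3] and to the classification in [RS2]. Those results therefore no longer depend on the computation of denominators either.
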